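\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A uniform Arakelov inequality for families of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semistable family $f:X\to Y$ of $n$-folds of general type over a curve, smooth outside $S\subset Y$ and not birationally isotrivial. We prove that there is an $\varepsilon_n>0$, depending on $n$ alone, such that
$$\frac{\deg f_*\omega_{X/Y}^\nu}{\rk f_*\omega_{X/Y}^\nu}\le\Big(\frac n2-\varepsilon_n\Big)\nu\cdot\deg\Omega^1_Y(\log S)$$
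whenever $\nu\ge2$ and the rank is at least two. We also prove a version for subsheaves, and lower the constant in the canonical class inequality in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Throughout, $f:X\to Y$ is a semistable family of $n$-folds, $n\ge1$. Thus $X$ is a projective manifold, $Y$ is a smooth projective curve, and the fibers $X_t$ are connected reduced normal crossing divisors. We write $F$ for a very general fiber, $P_\nu$ for its plurigenera, $S$ for the set of singular values and $U=Y\setminus S$. We assume
$$\chi:=\deg\Omega^1_Y(\log S)>0.$$
This is automatic if $F$ is of general type and $f$ is not birationally isotrivial \cite{VZ01}. The slope of a bundle $W$ on $Y$ is $\mu(W)=\deg W/\rk W$. The classical inequalities of Arakelov, Faltings and Deligne have the following pluricanonical extension.

\begin{theorem}[M\"oller--Viehweg--Zuo \cite{MVZ,VZ06}]\label{thm-weak}
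Every non-zero subsheaf $W\subseteq f_*\omega^\nu_{X/Y}$ satisfies $\mu(W)\le\frac{n\nu}2\chi$.
\end{theorem}

Equality occurs for Shimura families of abelian varieties, and for certain line bundles on Teichm\"uller curves. Tan \cite{Tan} and Liu \cite{Liu} excluded it for the Hodge bundle of a family of curves of genus at least two. Lu, Yang and Zuo \cite{LYZ} excluded it when $W$ defines a birational map; the case $\nu=1$ is in \cite{VZ06}. They conjectured that $\rk W\geq 2$ suffices, and this was recently confirmed.

\begin{theorem}[Hu--L\"u--Zuo \cite{HLZ}]
If $\rk W\ge2$, then $\mu(W)<\frac{n\nu}2\chi$.
\end{theorem}

These results leave the coefficient $n/2$ unchanged. In the limit $\nu\to\infty$ strictness is lost, and one obtains the canonical class inequality of Lu, Tan and Zuo \cite{LTZ},
\begin{equation}\label{eq-ltz}
\vol(\omega_{X/Y})\le\frac{n(n+1)}2\vol(\omega_F)\,\chi .
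\end{equation}
The general bounds of Pfammatter \cite{Pf} and Xu \cite{Xu} for bases of any dimension have the same coefficient over a curve. Our main result is that the coefficient can be lowered by an amount independent of $\nu$, of the base and of the fiber.

\begin{theorem}\label{thm-main}
There are $\varepsilon_n>0$ and $N_n>0$, depending only on $n$, with the following property. If $F$ is of general type, $\nu\ge2$ and $W\subseteq f_*\omega^\nu_{X/Y}$ has rank at least two, then
\begin{equation}\label{eq-main}
\mu(W)\le\bigg(\frac n2-\varepsilon_n\Big(\frac{\rk W}{P_\nu}\Big)^{N_n}\bigg)\nu\chi .
\end{equation}
In particular,
\begin{equation}\label{eq-full}
\mu(f_*\omega^\nu_{X/Y})\le\Big(\frac n2-\varepsilon_n\Big)\nu\chi\qquad\text{for all $\nu\ge2$ with $P_\nu\ge2$.}
\end{equation}
For $\nu=1$, inequality \eqref{eq-main} holds with $P_2$ in place of $P_\nu$.
\end{theorem}

\begin{theorem}\label{thm-class}
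If $F$ is of general type, then
$$\vol(\omega_{X/Y})\le(n+1)\Big(\frac n2-\varepsilon_n\Big)\vol(\omega_F)\,\chi .$$
\end{theorem}

The fibers need not be minimal. In small dimensions we note the following.

\smallskip\noindent{\bf 1.} For $n=1$ and $S=\emptyset$, Theorem \ref{thm-class} bounds the Chern slopes of Kodaira fibrations away from $3$. That case is proved in \cite{K1}; see also \cite{K2}. The point here is the case $n\ge2$.

\smallskip\noindent{\bf 2.} For $n\le2$, inequality \eqref{eq-full} also holds for $\nu=1$ when $P_1\ge2$, after decreasing $\varepsilon_n$. Indeed $P_2\le3P_1$ for curves, and $P_2\le10(P_1+1)$ for surfaces by the Miyaoka--Yau inequality.

\smallskip
The rank factor in \eqref{eq-main} is needed, as an example in \cite{LYZ} shows. On a Teichm\"uller curve with a line bundle $L\subset f_*\omega_{X/Y}$ of degree $\chi/2$, the sheaf $W=L^{\nu-1}\otimes f_*\omega_{X/Y}$ has slope at least $(\frac12-\rk W/P_\nu)\nu\chi$. We do not determine the best $\varepsilon_n$ and $N_n$. We also leave open whether \eqref{eq-full} holds for $\nu=1$ when $n\ge3$ and $P_1\ge2$.

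\smallskip
The paper runs as follows. In Section \ref{sec-2} we study the Hodge norms in the cyclic cover construction of Viehweg and Zuo. We show that a metric on $\omega_{X/Y}$ whose positivity is close to the Arakelov bound is, on most fibers, close in $L^1$ to the modulus of a single bicanonical form. For families of curves in the case of exact equality, compare \cite[Theorem B]{HLZ}.

In Section \ref{sec-3} we give two obstructions to such an approximation on one fiber. The first is a division argument in the style of Skoda, and serves for bounded $\nu$. The second uses the K\"ahler--Einstein metric and does not involve $\nu$. It is a higher dimensional relative of Hedenmalm's zero packing inequality \cite{Hed}.

In Section \ref{sec-4} we construct metrics to which these obstructions apply, and prove the theorems.

\section{Cyclic covers and approximation by bicanonical forms}\label{sec-2}

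\subsection{Notation}
The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line. Constants $C'$ may depend on further data.

Put $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $\varpi=\frac i{2\pi}\varrho\,dt\wedge d\bar t$ be the complete hyperbolic metric on $U$ with $dd^c\log\varrho=\varpi$. Its area is $\chi$. Put $\Delta=\varrho^{-1}\partial_t\partial_{\bar t}$. Integrals over $U$ and over its universal cover $\mathbb D$ are taken with respect to $\varpi$.

For a radial measure $A$ on $\mathbb D$ of mass $|A|$, let $A*u(p)$ be the integral of $u$ against $A$ recentered at $p$. These operators commute with each other and with $\Delta$. For a function $u\ge0$ on $U$,
\begin{equation}\label{eq-mass}
\int_UA*u=|A|\int_Uu .
\end{equation}
Let $A_R$ be the normalized area measure of the ball of radius $R$.

A \emph{density} on an $n$-fold is a non-negative $(n,n)$-form. An $m$-canonical form $s$ defines the density $|s|^{2/m}$. For a density $\sigma$ on a projective manifold $F$, put
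$$b(\sigma)=\inf\Big\{\int_F\big|\sigma-|q|\big|\ :\ q\in H^0(F,\omega_F^2)\Big\}.$$

Fix $0\le\delta\le\frac12$ and $a=\frac n2-\delta$. A \emph{root density of defect $\delta$}, over an open subset of $U$ or $\mathbb D$, is a family $\sigma=(\sigma_t)$ of densities on the fibers with the following local form. Over small coordinate discs it equals $\varrho^a|s|^{2/m}$, where $s\not\equiv0$ is a holomorphic section of $\omega^m_{X/Y}$.

\subsection{Hodge norms of the iterated Kodaira--Spencer classes}
Let $\sigma=\varrho^a|s|^{2/m}$ over a small disc $B$. Let $\pi:Z\to f^{-1}(B)$ be a resolution of the cyclic cover $\{\alpha^m=s\}$. We may assume that $g:Z\to B$ is smooth outside a finite set $T$, and that $\Pi=g^{-1}(T)$ has normal crossings. Let $(\bigoplus E^{p,q},\theta)$ be the system of Hodge bundles of the primitive part of $R^ng_*\mathbb C$ on $B\setminus T$, with the Hodge metric divided by $m$. The tautological form $\alpha$ is a section of $E^{n,0}$. Put $\alpha_k=\theta(\partial_t)^k\alpha$.

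Let $\kappa^k\in H^k(X_t,\Omega^{n-k}\otimes\omega^{-1})$ be the $k$-th iterated Kodaira--Spencer class of $\partial_t$. The comparison map of Viehweg and Zuo (\cite{VZ01}, \cite[\S2.4]{LYZ}) is pullback of forms followed by multiplication by $\alpha$. It is local on the base and commutes with the Higgs fields. Hence
\begin{equation}\label{eq-comp}
\alpha_k=\alpha\cdot\pi^*\kappa^k,
\end{equation}
and $\alpha_k$ extends over $T$ as a section of $R^kg_*\Omega^{n-k}_{Z/B}(\log\Pi)$. The Hodge norm of such a section grows at most like a power of the logarithm of the distance to $T$ \cite{Sch,Ste}.

Put $\beta_k=k(n+1-k)/2$, so that $\beta_0=\beta_{n+1}=0$. Multiply the squared Hodge norm on $E^{n-k,k}$ by $\varrho^{a-k}/(\beta_1\cdots\beta_k)$. Using this metric and its Chern connection $D$, define
$$y_k=\|\alpha_k\|^2,\qquad e_k=\varrho^{-1}\|D_{\partial_t}\alpha_k\|^2,\qquad y=\sum_{k=0}^ny_k .$$
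These functions do not depend on the coordinate or on the resolution, and $y_0(t)=\int_{X_t}\sigma_t$. Chains of inequalities like the following also underlie the Finsler metrics of \cite{TY}.

\begin{lemma}
The $y_k$ are locally bounded, also near $T$. As distributions on $B$,
\begin{align}
\Delta y_k&\ge e_k+\beta_k\,y_k^2/y_{k-1}-\beta_{k+1}y_{k+1}+(a-k)y_k\label{eq-nonlin}\\
&\ge e_k+\beta_k(y_k-y_{k-1})+\beta_{k+1}(y_k-y_{k+1})-\delta y_k .\label{eq-lin}
\end{align}
Terms with coefficient $\beta_0$ or $\beta_{n+1}$ are omitted, and $0/0=0$.
\end{lemma}

\begin{proof}
For the unmodified Hodge metric, Griffiths' curvature formula gives
$$\partial_t\partial_{\bar t}\|\alpha_k\|^2=\|D_{\partial_t}\alpha_k\|^2+\|\theta(\partial_t)^*\alpha_k\|^2-\|\alpha_{k+1}\|^2.$$
By Cauchy--Schwarz, $\|\theta(\partial_t)^*\alpha_k\|\,\|\alpha_{k-1}\|\ge\|\alpha_k\|^2$. The factor $\varrho^{a-k}$ contributes the term $(a-k)y_k$. This proves \eqref{eq-nonlin} off $T$. Inequality \eqref{eq-lin} follows from $y_k^2/y_{k-1}\ge2y_k-y_{k-1}$ and $\beta_{k+1}-\beta_k=\frac n2-k$.

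Summing over $k$ gives $\Delta y\ge\sum e_k-\delta y$. Since $\varrho^{-1}|\partial_ty|^2\le y\sum e_k$, we get $\Delta\log y\ge-\delta$. By the growth estimate, $\log y$ extends quasi-subharmonically over $T$. So $y$ is locally bounded. Each $y_k$ is now bounded and quasi-subharmonic, and the inequalities extend over $T$.
\end{proof}

\begin{lemma}\label{lem-int}
Let $\sigma$ be a root density of defect $\delta$.
\begin{enumerate}
\item[(a)] If $\sigma$ is defined near the closed ball $\bar B(p,2)\subset\mathbb D$, then $A_1*y(p)\le C\,A_2*y_0(p)$.
\item[(b)] If $\sigma$ is defined over $U$ and $I=\int_Uy_0<\infty$, then
$$\int_Uy\le CI,\qquad\int_Ue_k\le C\delta I,\qquad\Big|\int_Uy_n-I\Big|\le C\delta I .$$
\item[(c)] For each integer $j\ge1$ there is a radial measure $K_j$, depending only on $n$ and $j$, with the following properties. It is supported in the ball of radius $j+2$, its density is at most $C$, and $|K_j|\le1+Ce^{-cj}$. If $\delta=0$ and $\sigma$ is defined on $B(p,j+3)$, then $A_1*y_n(p)\le K_j*y_0(p)$.
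\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi$ be a fixed cutoff supported in $B(p,2)$ and equal to $1$ on $B(p,1)$. Put $I_k=\int_{B(p,2)}\xi^{2k}y_k$ and $I_{n+1}=0$. For $k\ge1$, Cauchy--Schwarz and \eqref{eq-nonlin} tested against $\xi^{2k+2}$ give
$$I_k^2\le I_{k-1}\int\xi^{2k+2}y_k^2/y_{k-1}\le CI_{k-1}(I_k+I_{k+1}).$$
Descending induction yields $I_k\le CI_{k-1}$.

(b) The first bound follows from (a) and \eqref{eq-mass}. The cusps admit cutoffs with uniformly bounded Laplacian, so we may integrate \eqref{eq-lin} over $U$. With $d_k=\beta_k\int_U(y_k-y_{k-1})$ and $d_0=d_{n+1}=0$, this gives
$$\int_Ue_k+d_k-d_{k+1}\le\delta\int_Uy_k .$$
The sum over all $k$ bounds $\int_U e_k$. The sums over initial and final segments give $|d_k|\le\delta\int_Uy$.

(c) The continuous functions $u_k=A_1*y_k$ satisfy
$$(\beta_k+\beta_{k+1}-\Delta)u_k\le\beta_ku_{k-1}+\beta_{k+1}u_{k+1}.$$
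For $k\ge1$, Green's formula on unit balls gives $u_k\le\sum_{|i-k|\le1}A_{ki}*u_i$. Here the $A_{ki}$ are positive radial measures on the closed unit ball, and $|A_{k,k-1}|>0$. Moreover $\sum_i|A_{ki}|=1$, because constants give equality.

Starting from $u_n$, substitute these inequalities $j$ times, leaving the terms in $u_0$ untouched. From any index, $0$ is reached within $n$ steps with weight at least $c$. Hence $u_n\le A*u_0+A'*\sum u_k$, with $|A|\le1$ and $|A'|\le Ce^{-cj}$. By (a) we may take $K_j=A*A_1+CA'*A_2$.
\end{proof}

\subsection{The dual bicanonical form}

\begin{proposition}\label{prop-root}
There is $\gamma=\gamma(n)>0$ such that every root density over $U$ of defect $\delta>0$ with $I=\int_Uy_0<\infty$ satisfies $\int_Ub(\sigma_t)\le C\delta^\gamma I$.
\end{proposition}

\begin{proof}
Work on $\mathbb D$, and let $T$ be the discrete set of bad values. For a bicanonical form $q$ on $X_t$ put
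$$[q]=\varrho^{n/2}|q|,\qquad\|q\|^2=\int_{X_t}[q]^2/\sigma,\qquad\ell(q)=(\beta_1\cdots\beta_n)^{-1/2}\int_{X_t}\kappa^n\cdot q .$$
The functional $\ell$ does not depend on $\sigma$.

Let $\mathcal E_t$ be the space of $q$ with $\|q\|<\infty$. Square integrable holomorphic top forms extend across analytic sets. So $q\mapsto\pi^*q/\alpha$ identifies $\mathcal E$ with the summand of $E^{n,0}$ on which the covering group acts by the character inverse to that of $\alpha$. In particular the metric $\varrho^{a-n}\|\cdot\|^2$ on $\mathcal E$ has semipositive curvature.

By \eqref{eq-comp}, $\alpha_n$ lies in the dual summand of $E^{0,n}$, where it is a constant multiple of $\ell$. Thus $\ell$ has squared norm $y_n$. Let $q_\sigma$ be the smooth section of $\mathcal E$ that represents $\ell$. Then
$$\ell(q_\sigma)=\|q_\sigma\|^2=y_n,\qquad\varrho^{-1}\|\partial_{\bar t}q_\sigma\|^2=e_n .$$
The function $z=\int_{X_t}[q_\sigma]\le\sqrt{y_0y_n}$ descends to $U$. By Cauchy--Schwarz,
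\begin{equation}\label{eq-b}
b(\sigma_t)^2\le y_0\int_{X_t}\big(\sigma-[q_\sigma]\big)^2/\sigma=y_0\,(y_0+y_n-2z).
\end{equation}
It remains to bound $z$ from below.

Fix $j\ge1$ and $p\in\mathbb D$, and put $B=B(p,j+3)$. In the disc coordinate centered at $p$ we have $1\le\varrho\le e^{Cj}$ on $B$. Apply H\"ormander's theorem \cite[Ch.~VIII]{Dem} on the Stein curve $B\setminus T$, with the extra weight $e^{-|t|^2}$. It gives a section $u$ of $\mathcal E$ with
$$\bar\partial u=\bar\partial q_\sigma,\qquad\int_B\|u\|^2\le e^{Cj}\int_Be_n .$$
The form $\tilde q=q_\sigma-u$ is holomorphic and locally square integrable on the total space, so it extends over $T$.

Unless $\tilde q=0$, the family $[\tilde q]$ is a root density of defect $0$ on $B$. Let $\tilde y_k$ be its functions, with $\tilde y_k=0$ if $\tilde q=0$. Applying the above description of $y_n$ to $[\tilde q]$ gives $|\ell(\tilde q)|^2\le\tilde y_0\tilde y_n$. Therefore
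$$2y_n\le\tilde y_0+\tilde y_n+2\|u\|\sqrt y,\qquad\tilde y_0\le z+\|u\|\sqrt y .$$
Lemma \ref{lem-int}(c) for $[\tilde q]$ now gives
$$2A_1*y_n(p)\le(A_1+K_j)*z(p)+e^{Cj}\Big(\int_Be_n\int_By\Big)^{1/2}.$$
This inequality involves only $\sigma$. Integrate it over $p\in U$, using \eqref{eq-mass} and Lemma \ref{lem-int}(b). We obtain
$$\int_U(y_0+y_n-2z)\le C\big(e^{-cj}+e^{Cj}\sqrt\delta\big)I .$$
Take for $j$ a small multiple of $\log(1/\delta)$, rounded up, and apply \eqref{eq-b}.
\end{proof}

\subsection{Passing to smooth metrics}\label{sub-smooth}
Let $\delta\in(0,\frac12]$ and $\epsilon\in(0,1)$ be rational. Put
$$L=a(K_Y+S)+\epsilon S,\qquad \mathcal D=K_{X/Y}-f^*L .$$
Suppose we are given:
\begin{itemize}
\item a birational morphism $\pi:X'\to X$ and a $Y$-morphism $g:X'\to P$, where $X'$ and $P$ are projective manifolds;
\item a decomposition $\pi^*\mathcal D\sim_{\mathbb Q}g^*H+G$, with $H$ ample and $G$ effective;
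\item a smooth metric $e^{-\varphi}$ on $H$ whose curvature $\eta=dd^c\varphi$ is K\"ahler.
\end{itemize}
Let $s_G,s_S$ be the canonical sections. Then
$$\sigma=e^{g^*\varphi}\,|s_G|^2\,|s_S|^{2\epsilon}\,\varpi^a$$
is a family of densities over $U$, and each $\log\sigma_t$ is plurisubharmonic. Near a singular fiber $\{t=0\}$, the measure $\sigma\wedge\varpi$ is at most $|t|^{2\epsilon-2}$ times a smooth volume form of $X$. By semistability $(X,(1-\epsilon)f^*S)$ is klt. So this measure has an $L^p$ density on $X'$ for some $p>1$. Let $I$ be its mass.

On the smooth fibers of $P$ over $U$, put $\vartheta=1/\tr_\eta\varpi$. This is the ratio of $\eta$ to $\varpi$ on the line orthogonal to the fiber.

\begin{proposition}\label{prop-smooth}
In this situation,
$$\int_Ub(\sigma_t)\le C\delta^\gamma I,\qquad\int_U\int_{X'_t}(\vartheta\circ g)\,\sigma_t\le C\delta I .$$
\end{proposition}

\begin{proof}
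We use random sections, as in \cite{SZ}. For $l$ large and divisible, let $s$ be a standard complex Gaussian vector in $H^0(P,lH)$, for the $L^2$ product defined by $\varphi$ and $\eta$. Write $|s|_\varphi$ for the pointwise norm. Almost surely $\sigma_s=|s|_\varphi^{2/l}\sigma$ is a root density of defect $\delta$ and finite mass.

The Bergman function $B_l=\EE|s|_\varphi^2$ is uniformly asymptotic to a constant times $l^{\dim P}$ \cite{Tian}. Hence $\EE\big||s|_\varphi^{2/l}-1\big|\to0$ uniformly. Since $b$ is $1$-Lipschitz in $L^1$, the first inequality follows from Proposition \ref{prop-root}.

For the second, consider the function $e_0$ of $\sigma_s$. Resolving the cyclic covers for all $s$ at once shows that it is smooth in $(s,t)$ outside a proper algebraic subset. Fix a general $t$. Write $s=s'+s''$, where $s''$ is the orthogonal projection to the sections vanishing on $P_t$.

The sections $s'\pm s''$ have the same law and define the same cover of $X_t$. Differentiate the periods of their tautological forms over cycles in the unramified part of this cover. The two derivatives differ by the periods of
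$$\frac2l\cdot\frac{\partial_ts''}{s'}\,\alpha .$$
By the expectation computed below, this form is almost surely square integrable, and hence holomorphic. The $(n,0)$-component of a cohomology class is determined by its restriction to a dense Zariski open set. So this form is the difference of the two values of $D_{\partial_t}\alpha$. The parallelogram law and the independence of $s',s''$ give
$$\EE\,e_0(t)\ge\frac1{l^2\varrho}\,\EE\int_{X'_t}|\partial_ts''|_\varphi^2\,|s'|_\varphi^{2/l-2}\sigma_t=\frac{\Gamma(1/l)}{l^2}\int_{X'_t}\frac{B''_l}{B_l}B_l^{1/l}\sigma_t,$$
where $B''_l=\varrho^{-1}\EE|\partial_ts''|^2_\varphi$.

At $x\in P_t$ choose coordinates, unitary for $\eta$ at $x$, whose first member $z_1$ is $\sqrt{\vartheta(x)\varrho(t)}$ times the base coordinate centered at $t$. Apply the peak section construction of \cite{Tian} to $lH-P_t$. It gives a section vanishing on $P_t$ with leading term $z_1$. Its squared norm is $(1+o(1))/l$ times that of the peak section with leading term $1$. Thus $\liminf B''_l/(lB_l)\ge\vartheta$ at $x$. Since $\Gamma(1/l)\sim l$, Fatou's lemma and Lemma \ref{lem-int}(b) finish the proof.
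\end{proof}

\section{Estimates on a single fiber}\label{sec-3}

In this section $F$ is a projective manifold of dimension $n$.

\subsection{Division by a bicanonical form}

\begin{lemma}\label{lem-div}
Let $\nu\ge2$ and $m=\nu+2j$ with $j\ge0$. Let $s_1,\dots,s_R\in H^0(F,\omega_F^m)$ be non-zero, and put $\sigma=(\sum|s_i|^2)^{1/m}$. Let $M$ be the Gram matrix of the $s_i$ for the norm $\|s\|^2=\int_F|s|^2\sigma^{1-m}$. Then
$$\int_F\sigma=\tr M\le\big(P_\nu\tr M^2\big)^{1/2}+Cm^3\,b(\sigma).$$
\end{lemma}

\begin{proof}
Let $q$ be a bicanonical form and $b=\int|\sigma-|q||$. We prove the bound with $b$ in place of $b(\sigma)$. This is trivial if $q=0$. Otherwise, work on an affine open set where $q$ and $\sigma$ have no zeros. There $\phi=\log(\sigma/|q|)$ is smooth and plurisubharmonic. The complement of $\Sigma=\{|\phi|<1/m\}$ has $\sigma$-mass at most $Cmb$.

Give $\omega_F^{\nu-1}$ the metric $\rho=((\sigma+|q|)/2)^{1-\nu}$. Its curvature $(\nu-1)dd^c\log(1+e^\phi)$ is semipositive. On $\{|\phi|\le2/m\}$ it is at least $c\,d\phi\wedge d^c\phi$, since $\nu\ge2$. On the same set, $\rho|q|^{-2j}$ and $\sigma^{1-m}$ agree up to absolute constant factors.

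Let $\xi$ equal $1$ on $(-\infty,1/m]$ and $0$ on $[2/m,\infty)$, with $|\xi'|\le2m$. The forms $v_i=\xi(\phi)s_i/q^j$ are square integrable for $\rho$. H\"ormander's theorem gives $u_i$ with $\bar\partial u_i=\bar\partial v_i$ and
$$\sum_i\int|u_i|^2\rho\le Cm^2\int_{\{1/m\le\phi\le2/m\}}\sigma\le Cm^3b .$$
The holomorphic forms $v_i-u_i$ are square integrable, so they extend to elements of $H^0(F,\omega_F^\nu)$.

In the Hilbert space of measurable $m$-canonical forms with norm $\|\cdot\|$, consider $\Lambda=1_\Sigma\,q^jH^0(F,\omega_F^\nu)$. We have shown that $\sum\operatorname{dist}(s_i,\Lambda)^2\le Cm^3b$. Since $\dim\Lambda\le P_\nu$, the squared norms of the projections of the $s_i$ to $\Lambda$ sum to at most $(P_\nu\tr M^2)^{1/2}$.
\end{proof}

\subsection{Comparison with the K\"ahler--Einstein metric}

\begin{proposition}\label{prop-ke}
Let $F$ be of general type, $v=\vol(\omega_F)$ and $0<\lambda\le1$. Let $\sigma$ be a density of mass $v$ such that $\log\sigma$ is plurisubharmonic, and smooth on a dense Zariski open set. Suppose that $\Sigma=\{(dd^c\log\sigma)^n\ge\lambda\sigma\}$ has $\sigma$-mass at least $v/2$. Then $b(\sigma)\ge c\lambda^5v$.
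\end{proposition}

\begin{proof}
{\bf Step 0. The metric.}
Let $F_c$ be the canonical model \cite{BCHM} and $F^0$ its regular locus. Let $\hat F\to F_c$ be a resolution that principalizes the ideal of the singular locus and is an isomorphism over $F^0$.

By \cite[\S3 and \S7]{EGZ} there is a current $\omega\in c_1(K_{F_c})$ with locally bounded potentials. It is a K\"ahler metric on $F^0$, with $dd^c\log\omega^n=\omega$ and $\int\omega^n=v$. By the Laplacian estimate in its construction, $\omega$ is comparable to a K\"ahler metric of $\hat F$ up to powers of the distance to the exceptional divisor. Interior estimates for the Poisson equation then bound the gradients of its potentials by such a power.

In this proof $\Delta=\tr_\omega dd^c$ and $|\nabla h|^2=\tr_\omega(dh\wedge d^ch)$. We write $\av{\cdot}$ for the mean with respect to $\omega^n/v$.

\smallskip\noindent{\bf Step 1. Integration by parts.}
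Let $g_i\in H^0(F_c,lK_{F_c})$ generate the ideal of the singular locus. Put $\tau=\log(\sum|g_i|^2/(\omega^n)^l)$, scaled so that $\tau\le-1$. On $\hat F$ we have $dd^c\tau=\eta_0+[G]-l\omega$, with $\eta_0$ smooth and semipositive and $G$ exceptional. The measure $[G]\wedge\omega^{n-1}$ has mass $G\cdot K_{F_c}^{n-1}=0$. So for $\tau_k=\max(\tau,-k)$,
$$\int d\tau_k\wedge d^c\tau_k\wedge\omega^{n-1}=\int|\tau_k|\,dd^c\tau\wedge\omega^{n-1}\le\int|\tau|\,\eta_0\wedge\omega^{n-1}.$$
The last integral is finite by the Chern--Levine--Nirenberg inequality \cite[Ch.~III]{Dem}. Thus $\av{|\nabla\tau|^2}<\infty$. Cutoffs of the form $\xi_k=\xi(\tau/k)$, compactly supported in $F^0$ and increasing to $1$, therefore satisfy $\av{\tau^2|\nabla\xi_k|^2}\to0$.

Now let $0\le h\le C'|\tau|$ and $\Delta h\ge-C_0$ on $F^0$, for some constant $C_0\geq 0$. Testing against $\xi_k^2h$ shows that $h$ has finite energy. Testing against $\xi_k\phi$ then gives
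\begin{equation}\label{eq-parts}
\av{\nabla h\cdot\nabla\phi}\le C_0\av{\phi}\quad\text{for every bounded $\phi\ge0$ of finite energy.}
\end{equation}

\smallskip\noindent{\bf Step 2. A gradient estimate.}
Let $q$ be a bicanonical form with $\int|\sigma-|q||=\epsilon v$. We may assume $\epsilon\le1/20$. The functions $\psi=\log(\sigma/\omega^n)$ and $u=\log(|q|/\omega^n)$ are $\omega$-plurisubharmonic on the normal variety $F_c$. In particular they are bounded above. Put $\Xi=\{-5\le u\le-4\}$. We claim that
\begin{equation}\label{eq-grad}
\av{1_\Xi|\nabla u|^{5/2}}\le C .
\end{equation}

Off the zeros of $q$ we have $dd^cu=-\omega$. For $Q=1+|\nabla u|^2$, Bochner's formula in normal coordinates gives
$$\Delta Q=\sum|u_{ij}|^2+n-|\nabla u|^2,\qquad Q_k=\sum_iu_{ik}u_{\bar i}-u_k .$$
Hence $|\nabla Q|^2\le Q(\sum|u_{ij}|^2+|\nabla u|^2)$, and so $\Delta\log Q\ge-2$. The function $e^{2u}Q$ equals $|q|_\omega^2+\frac14|\nabla q|_\omega^2$, which is locally bounded on $F^0$. Therefore
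$$w=\max\big(u+\tfrac12\log Q,\,0\big)$$
satisfies $\Delta w\ge-n-1$ on all of $F^0$, including the zeros of $q$. By Step 0, $w\le C'|\tau|$.

We apply \eqref{eq-parts} three times, letting $k\to\infty$ each time.
\begin{itemize}
\item The pair $h=(u+k)_+$, $\phi=e^u$ gives $\av{e^u|\nabla u|^2}\le n\av{e^u}\le2n$. Hence $\av{e^w}\le C$.
\item The pair $h=w$, $\phi=\min(e^w,k)$ gives $\av{e^w|\nabla w|^2}\le C$.
\item The pair $h=(u+5)_+\le w+5$, $\phi=h\min(e^{w/2},k)$ gives, by Cauchy--Schwarz,
$$\av{e^{w/2}|\nabla h|^2}\le C\av{e^{w/2}(h+h^2|\nabla w|^2)}\le C.$$
\end{itemize}
Since $|\nabla u|\le e^{w+5}$ on $\Xi$, this proves \eqref{eq-grad}.

\smallskip\noindent{\bf Step 3. An upper bound for the curvature of $\sigma$.}
Put $u'=\max(u,-6)$ and $\phi=\max(\psi,u'-1)-u'$. This function is bounded and has finite energy. On $\{u>-6\}$ it equals $\max(\log(\sigma/|q|),-1)$, so it is plurisubharmonic there. On $\Xi$ we have $|\phi|^5\le C|e^\psi-e^u|$.

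Fix a smooth increasing function $\zeta$, equal to $0$ on $(-\infty,-5]$ and to $1$ on $[-4,\infty)$. Then $|\Delta\zeta(u)|\le C1_\Xi(1+|\nabla u|^2)$. Integrate by parts with the cutoffs $\xi_k$. H\"older's inequality and \eqref{eq-grad} give
\begin{equation}\label{eq-upper}
\av{\zeta(u)\Delta\phi}=\av{\phi\,\Delta\zeta(u)}\le C\epsilon^{1/5}.
\end{equation}

\smallskip\noindent{\bf Step 4. A lower bound.}
Let $e^k=10/\lambda$. By the comparison principle \cite{EGZ},
$$\lambda\int_{\Sigma\cap\{\psi>k\}}\sigma\le\int_{\{\psi>k\}}(\omega+dd^c\psi)^n\le\int_{\{\psi>k\}}\omega^n\le\frac{\lambda v}{10}.$$
The sets $\{\psi<-3\}$ and $\{|\psi-u|\ge1\}$ have $\sigma$-mass at most $e^{-3}v$ and $2\epsilon v$. So the part of $\Sigma$ where $-3\le\psi\le k$ and $|\psi-u|<1$ has $\sigma$-mass at least $v/4$. On this part $\zeta(u)=1$, and
$$\Delta\phi=\tr_\omega dd^c\log\sigma\ge n(\lambda e^\psi)^{1/n}\ge\lambda e^\psi/10 .$$
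As $\zeta(u)\Delta\phi\ge0$ everywhere, \eqref{eq-upper} gives $\lambda/40\le C\epsilon^{1/5}$.
\end{proof}

\subsection{Plurigenera and volume}

\begin{lemma}\label{lem-pluri}
Let $F$ be of general type and $v=\vol(\omega_F)$.
\begin{enumerate}
\item[(a)] A subspace of $H^0(F,\omega_F^\nu)$ that does not define a generically finite map has dimension at most $C\nu^{n-1}v$.
\item[(b)] There is $\nu_n$, depending only on $n$, such that $P_\nu\ge c\,\nu^nv$ for $\nu\ge\nu_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{HM,Tak} there is $m_0=m_0(n)$ such that $|m_0K_F|$ is birational. Hence $v\ge m_0^{-n}$. After blowing up, $K_F=L+G$, where $L$ is the pullback of $K_{F_c}$ and $G\ge0$ has simple normal crossing support. We may also assume that the moving part $H$ of $|m_0K_F|$ is free.

(a) We may assume that the moving part $M$ of the given system is free. Let its image have dimension $k<n$. The classes $\nu L-M$ and $m_0L-H$ are effective. So the image has degree at most $M^kH^{n-k}\le\nu^km_0^{n-k}v$. The dimension of the subspace exceeds this degree by at most $k$.

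(b) We follow K\"uchle's argument for multiple point Seshadri constants \cite{Ku}. Put $R=\lceil v\rceil$. Choose a rational $\alpha=\alpha(n)\in(0,1/m_0]$ with $R(2\alpha)^n<v$. Take very general points $x_1,\dots,x_R$. For each $i$ there is an effective $D_i\sim_{\mathbb Q}L$ with multiplicity at least $2\alpha$ at all $x_j$, $j\ne i$. It can be chosen independently of $x_i$, so we may assume $x_i\notin D_i$.

Let $\Gamma$ be an irreducible curve with multiplicities $m_j$ at the $x_j$. If it contains just one of the points, then $L\cdot\Gamma\ge H\cdot\Gamma/m_0\ge\alpha\sum m_j$. If it contains several, let $m_i$ be the least positive multiplicity. Then $L\cdot\Gamma=D_i\cdot\Gamma\ge2\alpha\sum_{j\ne i}m_j\ge\alpha\sum m_j$.

So on the blow-up of the points, with exceptional divisors $G_j$, the divisor $L-\alpha\sum G_j$ is nef and big. Suppose $k=\lfloor\alpha(\nu-1)\rfloor\ge n$. By Kawamata--Viehweg vanishing, $K_F+\lceil(\nu-1)L\rceil\le\nu K_F$ separates $(k-n)$-jets at all the points simultaneously. Hence $P_\nu\ge R\binom kn$.
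\end{proof}

\section{The uniform Arakelov inequality}\label{sec-4}

For a non-zero $W\subseteq f_*\omega^\nu_{X/Y}$, define $\delta(W)\ge0$ by $\mu(W)=(\frac n2-\delta(W))\nu\chi$. Suppose $r=\rk W\ge2$. Let $W_1$ be the first term of the Harder--Narasimhan filtration of $W$ whose rank $r_1$ exceeds $r/2$. By Theorem \ref{thm-weak}, all slopes of this filtration are at most $\frac{n\nu}2\chi$. Hence
\begin{equation}\label{eq-hn}
r_1-1\ge r/3,\qquad\mu_{\min}(W_1)\ge\Big(\frac n2-2\delta(W)\Big)\nu\chi .
\end{equation}

\subsection{Bounded $\nu$}
Here $F$ may have any Kodaira dimension.

\begin{proposition}\label{prop-level}
There is $C_1=C_1(n)$ with the following property. Let $2\le\nu\le m$ with $m\equiv\nu\pmod2$. Let $0\ne W\subseteq f_*\omega^m_{X/Y}$ have rank $R\ge C_1P_\nu$. Then
$$\mu_{\min}(W)\le\Big(\frac n2-cm^{-3/\gamma}\Big)m\chi.$$
\end{proposition}

\begin{proof}
Suppose $\mu_{\min}(W)\ge(\frac n2-\frac\delta2)m\chi$ for a rational $\delta\in(0,\frac12]$. We must show that $m^3\delta^\gamma\ge c$. Define $L$ as in \S\ref{sub-smooth}, with $\epsilon\,\#S\le\delta\chi/4$. The $\mathbb Q$-twisted bundle $W'=W\langle-mL\rangle$ has $\mu_{\min}\ge m\delta\chi/4>0$. So it carries a Hermitian metric $h_0$ of positive curvature. One obtains $h_0$ from the Narasimhan--Seshadri metrics on the stable factors by scaling down the extension classes.

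\smallskip\noindent{\bf Step 1. The equation.}
A metric $h$ on $W'$ induces one on $H=\frac1m\mathcal O(1)-L$ over $P=\mathbb P(W)$. After resolving $X\dashrightarrow P$, it gives a family of densities $\sigma_h$ as in \S\ref{sub-smooth}. For an orthonormal basis $(s_i)$ of $W_t$, put
$$M_h(s,s)=\int_{X_t}\frac{|s|^2}{\sum|s_i|^2}\,\sigma_h .$$
This Hermitian form is increasing in $h$ and homogeneous of degree $1-1/m$. It is positive definite and smooth in $(t,h)$ for $t$ outside a finite set $T\supseteq S$, as one sees on a log resolution of the base locus.

Write $R_h$ for the curvature, viewed as a Hermitian form on $W'$ with values in $(1,1)$-forms. Let $0\le\zeta\le1$ be a cutoff with compact support in $Y\setminus T$, and let $\epsilon'>0$. We solve
\begin{equation}\label{eq-vortex}
R_h=\tau\zeta M_h\varpi+\epsilon'R_{h_0},\qquad0\le\tau\le1,
\end{equation}
by the continuity method, starting from $h=\epsilon'h_0$ at $\tau=0$. We use the following comparison principle; compare \cite{WYY}. If $h\le h'$, with equality on a vector $s\ne0$, then $R_h(s,s)\ge R_{h'}(s,s)$. To see this, extend $s$ holomorphically with vanishing $h'$-derivative at the point, and take the Laplacian of $|s|_{h'}^2-|s|_h^2$.

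Comparison with multiples of $h_0$ gives $h\ge\epsilon'h_0$. It also shows that the least $\lambda$ with $h\le\lambda h_0$ satisfies $\lambda\le C'\lambda^{1-1/m}+\epsilon'$. So solutions are bounded on both sides and have bounded curvature. On a curve, bounded curvature gives local holomorphic frames in which $h$ is bounded in $C^{1,\alpha}$. The two-sided bound controls the change to a fixed frame. Elliptic regularity now gives closedness.

The linearized operator is elliptic of index zero. Suppose that $\dot h\ne0$ lies in its kernel. After a change of sign, $\lambda=\max\dot h(s,s)/h(s,s)$ is positive. At a maximizing vector, the maximum principle gives $\dot R\ge\lambda R_h$, while monotonicity gives $\dot M\le\lambda M_h$. This contradicts $R_h>\tau\zeta M_h\varpi$. So openness holds, and \eqref{eq-vortex} has a solution $h$ for $\tau=1$.

\smallskip\noindent{\bf Step 2. Choice of $\zeta$ and $\epsilon'$.}
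Fix a metric $h_1$ with $R_{h_1}\le0$ on a neighborhood of $T$. Take $\zeta=1$ outside that neighborhood. Let $\lambda$ be maximal with $\lambda h_1\le h$. At a touching vector,
$$\lambda R_{h_1}\ge R_h>\zeta\lambda^{1-1/m}M_{h_1}\varpi.$$
So the touching point lies outside the neighborhood, and $\lambda$ is bounded below independently of $\zeta$ and $\epsilon'$. Thus $\sigma_h\le C'\sigma_{h_1}$, and $\tr_hR_{h_0}$ is uniformly bounded.

Write $M$ and $\Theta$ for the endomorphisms that $M_h$ and $R_h/\varpi$ define with respect to $h$. Put $I=\int_U\tr M$ and $U'=\{\zeta=1\}$. Take the trace of \eqref{eq-vortex} and integrate. For $\epsilon'$ small and $U'$ large we obtain
$$I\ge\tfrac12\deg W'\ge\frac{Rm\delta\chi}8,\qquad\int_{U'}\tr M\ge\frac34I,\qquad\Theta\ge M\ \text{ on }U'.$$

\smallskip\noindent{\bf Step 3. Conclusion.}
The metric $h$ has positive curvature, so Proposition \ref{prop-smooth} applies. In an orthonormal eigenbasis of $\Theta$, with eigenvalues $\Theta_i$, we have $\vartheta=\sum\Theta_i|s_i|^2/(m\sum|s_i|^2)$. Therefore
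$$\int_{U'}\tr M^2\le\int_U\tr(\Theta M)\le Cm\delta I.$$
Integrating Lemma \ref{lem-div} over $U'$ gives
$$\tfrac34I\le(CP_\nu\chi m\delta I)^{1/2}+Cm^3\delta^\gamma I\le\big((8CP_\nu/R)^{1/2}+Cm^3\delta^\gamma\big)I .$$
If $C_1$ is large, this forces $m^3\delta^\gamma\ge c$.
\end{proof}

Now let $W\subseteq f_*\omega^\nu_{X/Y}$ have rank $r\ge2$, and put $\nu'=\max(\nu,2)$. Then $r\le P_{\nu'}$. The image of $S^kW_1$ in $f_*\omega^{k\nu}_{X/Y}$ has rank at least $k(r_1-1)+1\ge kr/3$. Its minimal slope is at least $k\mu_{\min}(W_1)$. Choose $k$ with $2\le k\le CP_{\nu'}/r$, $kr/3\ge C_1P_{\nu'}$ and $k\nu\equiv\nu'\pmod2$. Proposition \ref{prop-level} and \eqref{eq-hn} give
\begin{equation}\label{eq-bounded}
\delta(W)\ge c\,\Big(\frac r{\nu P_{\nu'}}\Big)^{3/\gamma}.
\end{equation}

\subsection{Volumes near the Arakelov bound}
From now on $F$ is of general type and $v=\vol(\omega_F)$. Put
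$$V(\delta)=\vol\Big(K_{X/Y}-\big(\tfrac n2-\delta\big)f^*(K_Y+S)\Big).$$
Theorem \ref{thm-weak} gives $V(0)=0$. Restricting sections to very general fibers gives
\begin{equation}\label{eq-lip}
V(\delta')-V(\delta)\le(n+1)(\delta'-\delta)\,v\chi\qquad(\delta'\ge\delta).
\end{equation}
The next theorem shows that $V$ vanishes faster than linearly at $0$, uniformly in the family.

\begin{theorem}\label{thm-vol}
For all $\delta>0$ we have $V(\delta)\le C\delta^{1+\gamma/5}v\chi$.
\end{theorem}

\begin{proof}
Write $V(\delta)=\lambda\delta v\chi$. By \eqref{eq-lip}, $\lambda\le n+1$. So we may assume that $\lambda>0$ and that $\delta\le\frac12$ is rational. Take $\epsilon$ small in \S\ref{sub-smooth}. Fujita approximation \cite[\S11.4]{Laz} gives $\pi^*\mathcal D\sim_{\mathbb Q}H+G$ on some $X'=P$, with $H^{n+1}\ge V(\delta)/2$.

Fix a metric $\varphi_0$ on $H$ with K\"ahler curvature $\eta_0$ and densities $\sigma_0$. Choose smooth positive volume forms $\Omega_j$ converging to $\sigma_0\wedge\varpi$ in $L^p$, for some $p>1$. By the Aubin--Yau theorem there are K\"ahler forms $\eta_0+dd^cu_j$ with
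$$(\eta_0+dd^cu_j)^{n+1}=e^{u_j}\Omega_j .$$
Jensen's inequality bounds $\int u_j\Omega_j$ from above. The $\eta_0$-plurisubharmonic functions $u_j-\sup u_j$ are bounded in $L^{p/(p-1)}$. So by H\"older's inequality, $\sup u_j$ is bounded above.

Take $\varphi=\varphi_0+u_j$ with $j$ large, and let $\eta,\sigma,I$ be as in \S\ref{sub-smooth}. Then
$$\int_{X'}\big|\eta^{n+1}-\sigma\wedge\varpi\big|\le I/40,\qquad I\ge\lambda\delta v\chi/4 .$$
By the first bound and Proposition \ref{prop-smooth}, we have $\eta^{n+1}\ge\frac12\sigma\wedge\varpi$ and $\vartheta\le C\delta$ outside a set $\mathcal B$ of $\sigma\wedge\varpi$-mass at most $I/10$. Since $\eta^{n+1}=(n+1)\vartheta\,\eta^n\wedge\varpi$, it follows that $\eta^n|_{X'_t}\ge c\,\sigma_t/\delta$ outside $\mathcal B$.

Put $y_0(t)=\int\sigma_t$ and give $U$ the probability measure $y_0\varpi/I$. For a suitable $C$, each of the conditions
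$$\int_{\mathcal B\cap X'_t}\sigma_t\le\frac{y_0}2,\qquad y_0\ge\frac I{5\chi},\qquad b(\sigma_t)\le C\delta^\gamma y_0$$
fails with probability at most $1/5$. Choose a very general $t$ satisfying all three, and put $\hat\sigma=v\sigma_t/y_0(t)$. This density has mass $v$, and $b(\hat\sigma)\le C\delta^\gamma v$. On a set of $\hat\sigma$-mass at least $v/2$ it satisfies $(dd^c\log\hat\sigma)^n\ge c\lambda\hat\sigma$. Proposition \ref{prop-ke} gives $\lambda^5\le C\delta^\gamma$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $\delta=\delta(W)$ and $\lambda=r/P_{\nu'}\le1$, where $r=\rk W$ and $\nu'=\max(\nu,2)$. We show that $\delta\ge c\lambda^{6/\gamma}$. If $\nu<\max(\nu_n,2)$, this follows from \eqref{eq-bounded}. Otherwise Lemma \ref{lem-pluri}(b) gives $r_1\ge c\lambda\nu^nv$.

Suppose first that $W_1$ does not define a generically finite map on $F$. Then Lemma \ref{lem-pluri}(a) gives $\nu\le C/\lambda$, and \eqref{eq-bounded} again proves the claim.

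Suppose next that the map is generically finite. Let $\pi:X'\to X$ resolve $X\dashrightarrow\mathbb P(W_1)$, and let $M$ be the pullback of $\mathcal O(1)$. Then $\nu\pi^*K_{X/Y}-M$ is effective, and
$$M^n\cdot F\ge\max(1,r_1-n)\ge c\lambda\nu^nv .$$
By \eqref{eq-hn}, the class $M'=M-(\frac n2-2\delta)\nu\chi F$ is nef. Therefore
$$V(3\delta)\ge\nu^{-n-1}(M'+\delta\nu\chi F)^{n+1}\ge c\lambda\delta v\chi .$$
By \eqref{eq-bounded} we have $\delta>0$. So Theorem \ref{thm-vol} gives $\lambda\le C\delta^{\gamma/5}$. This proves the theorem with $N_n=6/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
For $0<\delta\le\frac12$, inequality \eqref{eq-lip} and Theorem \ref{thm-vol} give
$$\vol(\omega_{X/Y})=V(n/2)\le(n+1)\Big(\frac n2-\delta+C\delta^{1+\gamma/5}\Big)v\chi .$$
Fix $\delta=\delta(n)$ with $C\delta^{\gamma/5}\le\frac12$, and take $\varepsilon_n\le\delta/2$.
\end{proof}

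\begin{thebibliography}{99}
\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.
\bibitem{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).
\bibitem{HM} C. Hacon, J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. 166 (2006).
\bibitem{Hed} H. Hedenmalm, \emph{Bloch functions, asymptotic variance, and geometric zero packing}, Amer. J. Math. 142 (2020).
\bibitem{HLZ} T. Hu, X. L\"u, K. Zuo, \emph{Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics}, arXiv:2611.39609.
\bibitem{Ku} O. K\"uchle, \emph{Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier 46 (1996).
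\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{Liu} K. Liu, \emph{Geometric height inequalities}, Math. Res. Lett. 3 (1996).
\bibitem{LTZ} J. Lu, S.-L. Tan, K. Zuo, \emph{Canonical class inequality for fibred spaces}, Math. Ann. 368 (2017).
\bibitem{LYZ} X. Lu, J. Yang, K. Zuo, \emph{Strict Arakelov inequality for a family of varieties of general type}, arXiv:2104.08756.
\bibitem{MVZ} M. M\"oller, E. Viehweg, K. Zuo, \emph{Special families of curves, of Abelian varieties, and of certain minimal manifolds over curves}, in: Global aspects of complex geometry, Springer, 2006.
\bibitem{Pf} C. Pfammatter, \emph{Arakelov inequalities over higher-dimensional bases and the Kodaira--Spencer map}, arXiv:2612.23865.
\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem{SZ} B. Shiffman, S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. 200 (1999).
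\bibitem{Ste} J. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), 1977.
\bibitem{Tak} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. 165 (2006).
\bibitem{Tan} S.-L. Tan, \emph{The minimal number of singular fibers of a semistable curve over $\mathbb P^1$}, J. Algebraic Geom. 4 (1995).
\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990).
\bibitem{TY} W.-K. To, S.-K. Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. 181 (2015).
\bibitem{VZ01} E. Viehweg, K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001).
\bibitem{VZ06} E. Viehweg, K. Zuo, \emph{Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds}, J. Algebraic Geom. 15 (2006).
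\bibitem{WYY} M. Wang, X. Yang, S.-T. Yau, \emph{Existence of Hermitian metrics with prescribed Hermitian--Yang--Mills tensors I}, arXiv:2603.10611.
\bibitem{Xu} W.-Y. Xu, \emph{Sharp Arakelov type inequalities and ball uniformization}, arXiv:2612.26052.
\bibitem{K1} \emph{Chern slope of Kodaira fibrations}, preprint, arXiv:2612.14898.
\bibitem{K2} \emph{The slope of Kodaira fibrations}, preprint, arXiv:2612.28609.
\end{thebibliography}

\end{document}
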